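\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\fld{{\mathbb F}}
\newcommand\one{{\bf1}}
\newcommand\hm{\widehat M}
\newcommand\hmx{\hm_X}
\newcommand\pmat[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\tr{tr}

\title{The Denominators of Average Mixing Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $X$ is a graph with spectral idempotents $E_1,\ldots,E_m$, its average
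mixing matrix is $\hmx=\sum_r E_r\circ E_r$. Godsil proved that this matrix is
positive semidefinite and rational, and that $D^2\hmx$ is integral, where $D$
is the discriminant of the minimal polynomial $\psi$ of $X$. He asked whether
$D\hmx$ is integral. We show that it is, and that $D$ can be replaced by a
divisor $\lambda(\psi)$ of the least positive integer in the ideal
$(\psi,\psi')$ of $\ints[x]$. For the path on $n\ge3$ vertices
\[
    D=2^n(n+1)^{n-2},\qquad \lambda(\psi)=2n+2.
\]
This bound is best possible at every prime. Any monic squarefree polynomial
occurs, to any $p$-adic precision, as the factor of $\psi$ that governs the
power of $p$ in $\lambda(\psi)$, for a connected graph that attains the bound
at $p$. We also find the kernel of $\hmx$ for every distance-regular graph. In
particular $\hmx$ is positive definite if the graph is primitive and is not
$K_2$, as Coutinho and Guo conjectured.
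\end{abstract}

\section{Average Mixing}

Suppose $X$ is a graph on $n$ vertices with adjacency matrix $A$. Let
$\theta_1,\ldots,\theta_m$ be the distinct eigenvalues of $A$, let $E_r$ be the
orthogonal projection onto the $\theta_r$-eigenspace, and let
$\psi(x)=\prod_r(x-\theta_r)$ be the minimal polynomial. The continuous quantum
walk on $X$ is governed by the unitary matrices $H(t)=\exp(itA)$. Its long-run
behavior is recorded by the \textsl{average mixing matrix}
\[
    \hmx=\lim_{T\to\infty}\frac1T\int_0^T H(t)\circ H(-t)\,dt
        =\sum_r E_r^{\circ2},
\]
where $\circ$ is the entrywise product and $E^{\circ2}=E\circ E$.

The second expression comes from Godsil \cite{God}, who proved that $\hmx$ is
positive semidefinite and rational. We write $\delta(X)$ for the least common
denominator of its entries. If $D$ is the discriminant of $\psi$, Godsil showed
that $\delta(X)$ divides $D^2$, and that it divides $D$ when all eigenvalues
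are simple. He asked whether it always divides $D$, and whether $\hmx$ can be
computed efficiently over the rationals. We know of no later improvement to his
bounds. Coutinho, Baptista, Godsil, Spier and Werner \cite{Irr} compute $\hmx$
exactly by working in a splitting field of $\psi$, and Mohan, Tamon, Xu and
Zhan \cite{Lazy} express the trace of its Laplacian version as a sum of field
traces. For other recent work on the entries of the idempotents see Kang
\cite{Kang}.

We attach to $\psi$ a divisor $\lambda(\psi)$ of $D$, which we call its level,
and prove in Theorem~\ref{thm:upper} that $\delta(X)$ divides $\lambda(\psi)$.
The proof is short, and it answers both questions. Most of our work goes into
Theorem~\ref{thm:opt}, which shows that the level is the right bound at every
prime, whatever the behavior of $\psi$ at that prime. One might hope for more,
namely a formula for $\delta(X)$ in terms of the spectrum. There is none, but
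Section~\ref{sec:exact} gives the exact power of $p$ in $\delta(X)$ under a
nondegeneracy condition at $p$. In Section~\ref{sec:drg} we turn from
rationality to positivity, and settle a problem of Coutinho and Guo \cite{CG}
on distance-regular graphs.

\section{The Level of a Polynomial}

Our polynomials have integer coefficients unless we say otherwise, and
congruences modulo an integer are taken coefficient by coefficient. A
polynomial is \textsl{squarefree} if its complex zeros are distinct. If $p$ is
a prime, $\nu_p$ denotes the $p$-adic valuation, and a rational number $c$ is
\textsl{$p$-integral} if $\nu_p(c)\ge0$.

Let $f$ be monic and squarefree, with zeros $\theta_1,\ldots,\theta_m$ and
discriminant $D(f)$. For a polynomial $a$, define
\[
    Q_f(a)=\sum_r\left(\frac{a(\theta_r)}{f'(\theta_r)}\right)^2.
\]
This is the sum of the squares of the residues of $a/f$. It is a quadratic form
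in $a$, and depends only on $a$ modulo $f$. Let $S=S(f)$ be the matrix of power
sums
\[
    S_{i,j}=\sum_r\theta_r^{\,i+j},\qquad 0\le i,j<m.
\]
Then $S=VV^T$, where $V$ is the Vandermonde matrix with $V_{i,r}=\theta_r^i$,
and so $\det S=D(f)$. By Newton's identities, the entries of $S$ are integer
polynomials in the coefficients of $f$.

Expand $a/f$ in descending powers of $x$, let $y_j$ be the coefficient of
$x^{-j-1}$, and put $y(a)=(y_0,\ldots,y_{m-1})^T$. As $f$ is monic, each $y_j$
is an integer polynomial in the coefficients of $a$ and $f$.

\begin{lemma}\label{lem:hankel}
The map $a\mapsto y(a)$ is a group isomorphism from $\ints[x]/(f)$ to
$\ints^m$, and
\[
    Q_f(a)=y(a)^TS^{-1}y(a).
\]
\end{lemma}

\begin{proof}
The vectors $y(x^{m-1}),\ldots,y(1)$ are the columns of a triangular matrix
with diagonal entries one, which gives the first claim. If $c$ is the vector of
residues of $a/f$, then partial fractions show that $y(a)=Vc$. Hence
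$c^Tc=y(a)^T(VV^T)^{-1}y(a)$.
\end{proof}

The \textsl{level} $\lambda(f)$ is the least positive integer such that
$\lambda(f)Q_f(a)$ is an integer for all $a$ in $\ints[x]$. By the lemma, it is
the least common denominator of the numbers $(S^{-1})_{i,i}$ and
$2(S^{-1})_{i,j}$.

The least positive integer in the ideal $(f,f')$ of $\ints[x]$ is known in
computational number theory as the \textsl{reduced discriminant} of $f$. We
denote it by $\rho(f)$. The next lemma is a form of Euler's classical
description of the dual of $\ints[x]/(f)$ under the trace; see
\cite[Chapter III, \S6]{Serre}.

\begin{lemma}\label{lem:rho}
The least common denominator of the entries of $S^{-1}$ is $\rho(f)$. Hence
$\rho(f)$ divides $D(f)$, and $\lambda(f)$ is either $\rho(f)$ or $\rho(f)/2$.
\end{lemma}

\begin{proof}
The residues of $x^jf'/f$ are the numbers $\theta_r^j$, so $y(x^jf')$ is column
$j$ of $S$. Therefore $\ints[x]/(f,f')\cong\ints^m/S\ints^m$. This group has
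order $|D(f)|$. The exponent of the left side is $\rho(f)$, and that of the
right side is the least common denominator of $S^{-1}$.
\end{proof}

Both cases occur. For $x^2-1$ we have $\lambda=\rho=2$, while for $x^4+2x+2$ we
have $\rho=202$ and $\lambda=101$.

We need to know how the level behaves under products and under small $p$-adic
changes.

\begin{lemma}\label{lem:prod}
If $f$ and $g$ are monic, squarefree, and coprime modulo $p$, then $fg$ is
squarefree and
\[
    \nu_p(\lambda(fg))=\max\{\nu_p(\lambda(f)),\,\nu_p(\lambda(g))\}.
\]
\end{lemma}

\begin{proof}
The resultant $R$ of $f$ and $g$ is prime to $p$, so $fg$ is squarefree. Write
$R=\sigma f+\tau g$ with $\sigma$ and $\tau$ in $\ints[x]$. Then
$Ra/(fg)=\tau a/f+\sigma a/g$, whence
\begin{equation}\label{eq:split}
    R^2Q_{fg}(a)=Q_f(\tau a)+Q_g(\sigma a).
\end{equation}
This gives one inequality. The other holds because $Q_{fg}(ag)=Q_f(a)$ and
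$Q_{fg}(af)=Q_g(a)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $f$ be monic and squarefree, and suppose $\nu_p(K)>2\nu_p(D(f))$. Let $F$
be monic, of the same degree, with $F\equiv f\pmod K$. Then $F$ is squarefree,
and $Q_F(b)-Q_f(a)$ is $p$-integral whenever $b\equiv a\pmod K$. In particular
$\nu_p(\lambda(F))=\nu_p(\lambda(f))$.
\end{lemma}

\begin{proof}
Since $D(F)\equiv D(f)\pmod K$, the two discriminants have the same finite
valuation. By Lemma~\ref{lem:hankel},
\[
    D(f)Q_f(a)=y(a)^T\adj(S)\,y(a)
\]
is an integer polynomial in the coefficients of $a$ and $f$. So it is congruent
to $D(F)Q_F(b)$ modulo $K$. It follows that $Q_F(b)-Q_f(a)$ is an integer
multiple of $K/(D(F)D(f))$.
\end{proof}

\section{Integrality}

For vertices $u$ and $v$ of $X$, let $W_{u,v}$ be the $uv$-entry of
$(xI-A)^{-1}$. Thus
\[
    W_{u,v}=\sum_r\frac{(E_r)_{u,v}}{x-\theta_r}
           =\sum_{j\ge0}(A^j)_{u,v}\,x^{-j-1},
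\]
and so $(\hmx)_{u,v}$ is the sum of the squares of the residues of $W_{u,v}$.

\begin{theorem}\label{thm:upper}
If $X$ has minimal polynomial $\psi$ of degree $m$, and $S=S(\psi)$, then
\[
    \hmx=\sum_{i,j=0}^{m-1}(S^{-1})_{i,j}\;A^i\circ A^j,
\]
and $\lambda(\psi)\hmx$ is an integer matrix. Consequently $\delta(X)$ divides
$\rho(\psi)$ and $D(\psi)$.
\end{theorem}

\begin{proof}
The first expression for $W_{u,v}$ shows that $a=\psi W_{u,v}$ is a polynomial.
The second shows that its coefficients are integers, and that the entries of
$y(a)$ are the numbers $(A^j)_{u,v}$. Since $(\hmx)_{u,v}=Q_\psi(a)$, the
theorem follows from Lemmas \ref{lem:hankel} and~\ref{lem:rho}.
\end{proof}

This argument applies to any symmetric integer matrix, the Laplacian for
example. It is related to Godsil's treatment of simple eigenvalues
\cite[Theorem~3.2]{God}, which also rests on a Vandermonde matrix. The bound
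$D(\psi)$ alone could also be extracted from his proof for $D(\psi)^2$, by
noting that $\psi'(\theta_r)^2$ divides $D(\psi)$ in the algebraic integers.

The theorem gives a polynomial-time algorithm for $\hmx$ over the rationals. If
$\phi$ is the characteristic polynomial, then $\psi=\phi/\gcd(\phi,\phi')$. We
get $S$ from Newton's identities, invert it, and compute $m$ powers of $A$. No
factorization or field extension is needed.

For the complete graph $K_n$ with $n\ge2$ we have
\[
    Q_\psi(a)=\frac{a(-1)^2+a(n-1)^2}{n^2},
\]
and the off-diagonal entries of $\hmx$ equal $Q_\psi(1)=2/n^2$. Hence
$\delta(K_n)=\lambda(\psi)=n^2/\gcd(n,2)$.

\section{Paths}

Paths attain our bound, and they are also the raw material for our
construction. Let $\phi_j$ be the characteristic polynomial of the path $P_j$,
with $\phi_0=1$ and $\phi_{-1}=0$. We use the standard identities
\[
    \phi_{i+j}=\phi_i\phi_j-\phi_{i-1}\phi_{j-1},\qquad
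    \phi_{j-1}^2-\phi_j\phi_{j-2}=1.
\]
Put $\gamma_j=\phi_j+\phi_{j-1}$. If $x=z+z^{-1}$, then
\begin{equation}\label{eq:z}
    \phi_j=z^j+z^{j-2}+\cdots+z^{-j},\qquad
    \gamma_j=\frac{z^{j+1}-z^{-j}}{z-1}.
\end{equation}

Godsil \cite[Section~4]{God} showed that the average mixing matrix of $P_n$ is
$(2J+I+T)/(2n+2)$, where $T$ is the permutation matrix that reverses the path.
Since $W_{1,1}=\phi_{n-1}/\phi_n$, this gives
\begin{equation}\label{eq:end}
    Q_{\phi_n}(\phi_{n-1})=\frac3{2n+2}\qquad(n\ge2).
\end{equation}

\begin{lemma}\label{lem:path}
If $n\ge3$, then $\delta(P_n)=\lambda(\phi_n)=\rho(\phi_n)=2n+2$.
\end{lemma}

\begin{proof}
Both $2/(2n+2)$ and $3/(2n+2)$ are entries of the average mixing matrix, so
$\delta(P_n)=2n+2$. Applying $z\,d/dz$ to
$(z-z^{-1})\phi_n=z^{n+1}-z^{-n-1}$ yields
\[
    (x^2-4)\phi_n'+x\phi_n=(n+1)(x\phi_n-2\phi_{n-1}).
\]
Therefore $(4-x^2)\phi_{n-1}\phi_n'$ is congruent to $2n+2$ modulo $\phi_n$,
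and $\rho(\phi_n)$ divides $2n+2$. Now apply Theorem~\ref{thm:upper} and
Lemma~\ref{lem:rho}.
\end{proof}

Next we put a loop of weight $-1$ on one end of a path. Let $B=A(P_N)$ and
$L=e_Ne_N^T$. The characteristic polynomial of $B-L$ is $\gamma_N$. We define
\[
    C=\adj(xI-B+L).
\]
This matrix is symmetric, and its entries have degree less than $N$. The
cofactor formula for tridiagonal matrices gives
$C_{i,j}=\phi_{i-1}\gamma_{N-j}$ when $i\le j$.

\begin{lemma}\label{lem:bases}
The entries in the first row of $C$ form a $\ints$-basis for the polynomials of
degree less than $N$, and so do the diagonal entries of $C$.
\end{lemma}

\begin{proof}
The first claim holds because $C_{1,j}=\gamma_{N-j}$ is monic of degree $N-j$.
For the second, use \eqref{eq:z} to define $\gamma_j$ for negative $j$. Then
$\gamma_{-j-1}=-\gamma_j$ and
$(z^i+z^{-i})\gamma_j=\gamma_{j+i}+\gamma_{j-i}$. Hence
\[
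    C_{j,j}=\phi_{j-1}\gamma_{N-j}
           =\gamma_{N-1}+\gamma_{N-3}+\cdots+\gamma_{N+1-2j}.
\]
So the diagonal entries have the same $\ints$-span as
$\gamma_{N-1},\gamma_{N-3},\ldots,\gamma_{1-N}$. Up to sign and order, these
are $\gamma_0,\ldots,\gamma_{N-1}$.
\end{proof}

\section{A Family of Graphs}\label{sec:family}

We will tune the eigenvalues of a graph by attaching many copies of fixed
subgraphs to a root. Salez \cite{Salez} used this idea to show that every
totally real algebraic integer is an eigenvalue of a tree. Here we must keep
all the other eigenvalues under control as well, and we must escape the parity
constraints that a zero diagonal imposes modulo two. For the latter we arrange
that the loop in $B-L$ appears in an invariant subspace of a simple graph.

Let $N\ge2$ and $K\ge2$ be integers and put $t=K+1$. Let $U_1,\ldots,U_q$ be a
list of nonempty subsets of $\{1,\ldots,N\}$, where $q\ge1$ and repeats are
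allowed. Let $\chi_i$ be the characteristic vector of $U_i$. We construct a
graph $X$ from vertices $c_1,\ldots,c_t$, vertices
\[
    (i,j,s)\qquad(0\le i\le q,\quad 1\le j\le N,\quad 1\le s\le t),
\]
and a path on $2N-1$ further vertices, which we call the \textsl{tail}. The
remaining edges are as follows.
\begin{enumerate}[(i)]
\item For each $i$ and $s$, the vertices $(i,1,s),\ldots,(i,N,s)$ form a path.
\item For each $i$, the vertices $(i,N,1),\ldots,(i,N,t)$ form a clique.
\item For each $s$, the vertex $c_s$ is adjacent to $(0,1,s)$.
\item If $i\ge1$, then $c_s$ is adjacent to $(i,j,s')$ when $j\in U_i$ and
$s\ne s'$.
\item One end of the tail is adjacent to each of $c_1,\ldots,c_t$.
\end{enumerate}
This graph is connected. We denote the other end of the tail by $w$, and define
\begin{equation}\label{eq:Fminus}
    F_-=x\gamma_N-C_{1,1}-\sum_{i=1}^q\chi_i^TC\chi_i,\qquad
    a_i=\sum_{j\in U_i}C_{1,j}.
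\end{equation}

\begin{lemma}\label{lem:family}
There are monic polynomials $\beta$ and $F_+$, of degrees $N$ and $3N$, with
$\beta\equiv\phi_N$ and $F_+\equiv\phi_{3N}\pmod K$, such that:
\begin{enumerate}[(a)]
\item The eigenvalues of $X$ are the zeros of $F_-\gamma_N\beta F_+$.
\item If $u=c_1$ and $v=(i,1,2)$ with $i\ge1$, then
\[
    t\,W_{u,v}=\frac{a_i}{F_-}+\frac{b_i}{F_+}
\]
for a polynomial $b_i\equiv0\pmod K$.
\item $W_{w,w}=b/F_+$ for a polynomial $b\equiv\phi_{3N-1}\pmod K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the functions on the vertices outside the tail with
$\re^{V_0}\otimes\re^t$, where $V_0$ consists of a symbol $c$ and the pairs
$(i,j)$. The edges in (i) and (iii) act on $\re^t$ as $I$, and those in (ii)
and (iv) act as $J-I$. Write
\[
    \Gamma(M;y_0,\ldots,y_q)=
    \pmat{0&y_0^T&\cdots&y_q^T\\ y_0&M&&\\ \vdots&&\ddots&\\ y_q&&&M}.
\]
If $\xi$ is a nonzero vector in $\re^t$ orthogonal to $\one$, then
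$\re^{V_0}\otimes\xi$ is $A$-invariant and $A$ acts on it as
\[
    A_-=\Gamma(B-L;\,e_1,-\chi_1,\ldots,-\chi_q).
\]
The orthogonal complement of these subspaces is spanned by
$\re^{V_0}\otimes\one/\sqrt t$ and the functions on the tail. There $A$ acts as
the matrix $A_+$ obtained from
\[
    \Gamma(B+KL;\,e_1,K\chi_1,\ldots,K\chi_q)
\]
by joining the tail to $c$ with an edge of weight $\sqrt t$.

Let $R_\pm=(xI-A_\pm)^{-1}$. Taking the Schur complement at $c$, we find
\[
    \det(xI-A_-)=\gamma_N^{\,q}F_-,\qquad (R_-)_{c,(i,1)}=-a_i/F_-
    \quad(i\ge1).
\]
For $A_+$, let $\beta=\phi_N-K\phi_{N-1}$ be the characteristic polynomial of
$B+KL$, let $C^+=\adj(xI-B-KL)$, and put
\[
    F_0=x\beta-C^+_{1,1}-K^2\sum_{i=1}^q\chi_i^TC^+\chi_i,\qquad
    F_+=\phi_{2N-1}F_0-t\,\phi_{2N-2}\,\beta.
\]
The same calculation gives
\[
    \det(xI-A_+)=\beta^qF_+,\qquad
    (R_+)_{c,(i,1)}=K\phi_{2N-1}\,(C^+\chi_i)_1/F_+\quad(i\ge1).
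\]
Modulo $K$ we have $t\equiv1$ and
$F_0\equiv x\phi_N-\phi_{N-1}=\phi_{N+1}$, so
\[
    F_+\equiv\phi_{2N-1}\phi_{N+1}-\phi_{2N-2}\phi_N=\phi_{3N}.
\]
As $q\ge1$, this proves (a).

On the vertices outside the tail, $(xI-A)^{-1}$ agrees with
\[
    R_+\otimes\tfrac1tJ+R_-\otimes\bigl(I-\tfrac1tJ\bigr).
\]
Hence $tW_{u,v}=(R_+-R_-)_{c,(i,1)}$, which gives (b).

Finally $W_{w,w}=(R_+)_{w,w}$. Deleting $w$ shortens the tail by one, so
Cramer's rule gives (c) with $b=\phi_{2N-2}F_0-t\,\phi_{2N-3}\,\beta$.
\end{proof}

\section{Optimality}

The strongest conceivable converse to Theorem~\ref{thm:upper} would say that
$\lambda(\psi)$ is the least common multiple of the numbers $\delta(X)$, over
the graphs with minimal polynomial $\psi$. This fails, because there may be too
few such graphs. For instance, take $\psi=(x+1)(x-2)(x-5)$. A graph with least
eigenvalue $-1$ is a disjoint union of cliques, here copies of $K_3$ and $K_6$,
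and so $\delta(X)=18$. But $Q_\psi(1)=1/54$.

We show that the converse is true once we allow a harmless extra factor and an
arbitrarily small $p$-adic perturbation. The zeros of $f$ in the following
theorem need not be real.

\begin{theorem}\label{thm:opt}
Let $f$ be a monic squarefree polynomial of positive degree and let $k$ be a
positive integer. There is a monic squarefree polynomial $g$ with the following
properties.
\begin{enumerate}[(a)]
\item For each prime $p$ dividing $k$, the polynomials $f$ and $g$ are coprime
modulo $p$, and $\nu_p(\lambda(g))=\nu_p(2)$. In particular, if $p$ is odd then
$g$ has no repeated factor modulo $p$.
\item For each $e\ge1$ there is a connected graph $X$ whose minimal polynomial
satisfies $\psi\equiv fg\pmod{k^e}$, and such that
\[
    \nu_p(\delta(X))=\nu_p(\lambda(\psi))=\nu_p(\lcm(2,\lambda(f)))
\]
for each prime $p$ dividing $k$.
\end{enumerate}
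\end{theorem}

\begin{proof}
We may assume $k$ is even. Throughout, $p$ ranges over the primes dividing $k$,
and $m$ is the degree of $f$.

We first choose $N$. Each zero of $f$ in $\overline{\fld}_p$ can be written as
$z+z^{-1}$, where $z$ has finite multiplicative order. Let $N$ be a large
multiple of $k$ and of all these orders. Since $N$ is even, the integers
\[
    N,\quad 2N+1,\quad N+1,\quad 3N+1
\]
are pairwise coprime, and the last three are prime to $p$. By \eqref{eq:z}, if
$z+z^{-1}$ is a zero of $\gamma_N$, $\phi_N$ or $\phi_{3N}$ in
$\overline{\fld}_p$, then the order of $z^2$ is greater than one and divides
$2N+1$, $N+1$ or $3N+1$ respectively. For a zero of $f$ it divides $N$. Hence
$f$, $\gamma_N$, $\phi_N$ and $\phi_{3N}$ are pairwise coprime modulo $p$.

The $2N$ nontrivial $(2N+1)$-st roots of unity give $N$ distinct zeros of
$\gamma_N$ in $\overline{\fld}_p$, so $p$ does not divide $\lambda(\gamma_N)$.
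By Lemma~\ref{lem:path}, the levels of $\phi_N$ and $\phi_{3N}$ both have
valuation $\nu_p(2)$.

Next we choose a monic polynomial $h$ of degree $d=N+1-m$ such that
\begin{equation}\label{eq:deg}
    \deg(x\gamma_N-fh)<N,
\end{equation}
and such that, modulo each $p$, it is irreducible and coprime to
$f\gamma_N\phi_N\phi_{3N}$. Condition \eqref{eq:deg} just prescribes the
coefficient of $x^{d-1}$ in $h$. There are $p^{d-1}$ elements of $\fld_{p^d}$
with any given trace. Fewer than $2p^{d/2}$ of them lie in proper subfields,
and at most $5N+m$ are zeros of $f\gamma_N\phi_N\phi_{3N}$. As $N$ is large,
some element remains, and its minimal polynomial serves modulo $p$. The Chinese
remainder theorem now provides $h$. Note that $p$ does not divide $D(h)$, and
so it does not divide $\lambda(h)$.

Put
\[
    g=h\,\gamma_N\,\phi_N\,\phi_{3N}.
\]
Lemma~\ref{lem:prod} gives (a), where the last sentence follows because $D(g)$
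and $\lambda(g)$ have the same odd prime divisors. It also shows that $fg$ is
squarefree, with
\[
    \nu_p(\lambda(fg))=\nu_p(\lcm(2,\lambda(f))).
\]

Now we choose the graph. Let $K$ be a power of $k$, divisible by $k^e$, with
$\nu_p(K)>2\nu_p(D(fg))$ for each $p$. Then Lemma~\ref{lem:cont} applies to
$fg$ and to each of its monic factors. Begin the list $U_1,\ldots,U_q$ with all
subsets of $\{1,\ldots,N\}$ of size one or two. By \eqref{eq:Fminus} and
\eqref{eq:deg}, the polynomial $F_--fh$ has degree less than $N$. Appending the
set $\{j\}$ to the list subtracts $C_{j,j}$ from it. So by
Lemma~\ref{lem:bases} we can append singletons until
\[
    F_-\equiv fh\pmod K.
\]
Let $X$ be the graph of Section~\ref{sec:family} for this list. Then
$F_-\gamma_N\beta F_+\equiv fg\pmod K$. By Lemma~\ref{lem:cont} the left side
is squarefree, and so by Lemma~\ref{lem:family}(a) it is the minimal polynomial
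$\psi$ of $X$. Lemma~\ref{lem:cont} also gives
$\nu_p(\lambda(\psi))=\nu_p(\lambda(fg))$. In view of
Theorem~\ref{thm:upper}, it remains to show that $\delta(X)$ is even and that
$\nu_p(\delta(X))\ge\nu_p(\lambda(f))$.

By Lemma~\ref{lem:family}(c) we have $(\hmx)_{w,w}=Q_{F_+}(b)$. By
Lemma~\ref{lem:cont} and \eqref{eq:end}, this differs from $3/(6N+2)$ by a
$2$-integral number. Hence $\delta(X)$ is even.

Suppose $\ell=\nu_p(\lambda(f))$ is positive, and choose a polynomial $a^*$
with $\nu_p(Q_f(a^*))=-\ell$. Let $a$ be the remainder of $ha^*$ on division by
$f$. Write the resultant of $f$ and $h$ as $R=\sigma f+\tau h$. Then
$\tau a\equiv Ra^*$ modulo $f$, and \eqref{eq:split} gives
\[
    Q_{fh}(a)=Q_f(a^*)+R^{-2}Q_h(\sigma a).
\]
The last term is $p$-integral, so $\nu_p(Q_{fh}(a))=-\ell$.

Since $\deg a<m\le N$, Lemma~\ref{lem:bases} shows that $a$ is an integer
combination of the polynomials $C_{1,j}$. Any value of a quadratic form on a
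lattice is an integer combination of its values on the basis vectors and on the
sums of two distinct basis vectors. The polynomials $C_{1,j}$ and their
pairwise sums all occur among the $a_i$. Hence $\nu_p(Q_{fh}(a_i))\le-\ell$ for
some $i$.

Take $u$ and $v$ as in Lemma~\ref{lem:family}(b) for this $i$. As $F_-$ and
$F_+$ have no common zero,
\[
    t^2(\hmx)_{u,v}=Q_{F_-}(a_i)+Q_{F_+}(b_i).
\]
By Lemma~\ref{lem:cont}, the right side differs from
$Q_{fh}(a_i)+Q_{\phi_{3N}}(0)=Q_{fh}(a_i)$ by a $p$-integral number. Since $t$
is prime to $p$, we conclude that $p^\ell$ divides $\delta(X)$.
\end{proof}

To see what this rules out, fix an odd prime $p$. Call a function
$\varepsilon$ on monic squarefree polynomials \textsl{local} if
$\varepsilon(f)$ is unchanged by
\begin{enumerate}[(i)]
\item altering the lower coefficients of $f$ by multiples of a sufficiently
high power of $p$, and
\item multiplying $f$ by a monic polynomial which, modulo $p$, is coprime to
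$f$ and has no repeated factor.
\end{enumerate}
The valuations of $D(f)^2$, $D(f)$ and $\lambda(f)$ are all local.

\begin{corollary}
Let $\varepsilon$ be local at the odd prime $p$. Then
$\nu_p(\delta(X))\le\varepsilon(\psi)$ for every connected graph $X$ if and
only if $\varepsilon(f)\ge\nu_p(\lambda(f))$ for every monic squarefree $f$ of
positive degree.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:upper}. For necessity, apply
Theorem~\ref{thm:opt} with $k=p$ and $e$ large. Then
$\varepsilon(f)=\varepsilon(fg)=\varepsilon(\psi)
\ge\nu_p(\delta(X))=\nu_p(\lambda(f))$.
\end{proof}

\section{Exact Denominators}\label{sec:exact}

The spectrum does not determine $\delta(X)$. The graphs $K_{1,4}$ and
$C_4\cup K_1$ are cospectral, but their denominators are $32$ and $8$. We can
get closer by taking account of how the polynomials in $A$ meet the integer
matrices.

Let $Z_1,\ldots,Z_m$ be a $\ints$-basis for the ring of integer matrices that
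are rational polynomials in $A$. Write $Z_i=\sum_rP_{i,r}E_r$ and put $G=PP^T$.
The entries of $G$ are rational and are algebraic integers, so they are
integers. Let $\mu(X)$ be the least common denominator of the entries of
$G^{-1}$. The matrix $\sum_rE_r\otimes E_r$ in the next theorem represents
projection onto the commutant of $A$, and has $\hmx$ as a principal submatrix
\cite{CGGZ}.

\begin{theorem}\label{thm:exact}
Let $X$ be a graph and $p$ a prime.
\begin{enumerate}[(a)]
\item The least common denominator of the entries of $\sum_rE_r\otimes E_r$ is
$\mu(X)$. Further, $\delta(X)$ divides $\mu(X)$, and $\mu(X)$ divides
$\rho(\psi)$.
\item If $G$ has rank at least $m-1$ modulo $p$, then
$\nu_p(\delta(X))=\nu_p(\det G)$.
\item If $\nu_p(D(\psi))=1$, then $\nu_p(\delta(X))=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y_{uv}$ be the vector with entries $(Z_i)_{u,v}$. These vectors generate
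$\ints^m$. For otherwise there would be a prime, and an integer combination of
the $Z_i$ that is nontrivial modulo that prime, with all entries divisible by
it. This contradicts our choice of basis. Now $y_{uv}$ is the image under $P$
of the vector with entries $(E_r)_{u,v}$, so
\[
    \sum_r(E_r)_{u,v}(E_r)_{u',v'}=y_{uv}^TG^{-1}y_{u'v'}.
\]
This gives the first two claims in (a). If $T$ is the integer matrix that
expresses $I,A,\ldots,A^{m-1}$ in terms of the $Z_i$, then $S=TGT^T$. Hence
$G^{-1}=T^TS^{-1}T$, and the third claim follows from Lemma~\ref{lem:rho}.

For (b) we may assume that $G$ has rank $m-1$ modulo $p$. Then $\adj G$ is
symmetric of rank one modulo $p$, and so is a nonzero multiple of
$\zeta\zeta^T$ for some nonzero vector $\zeta$ over $\fld_p$. Some $y_{uv}$ is
not orthogonal to $\zeta$, and for this pair the integer
\[
    \det(G)\,(\hmx)_{u,v}=y_{uv}^T\adj(G)\,y_{uv}
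\]
is prime to $p$. Since $\det(G)\hmx$ is integral, (b) follows.

Finally $D(\psi)=\det(T)^2\det(G)$. So in (c) we have $\nu_p(\det G)=1$, which
forces $G$ to have rank $m-1$ modulo $p$, and (b) applies.
\end{proof}

Thus if the odd part of $D(\psi)$ is squarefree, it equals the odd part of
$\delta(X)$.

The rank condition in (b) cannot be dropped. In fact a prime that divides
$\mu(X)$ may cancel from $\hmx$ altogether, as we show using a variant of a
calculation by Godsil, Guo and Sinkovic \cite{GGS}. Let $Y$ be the Cartesian
product of $K_6$ and $K_2$. Its eigenvalues are $6$, $4$, $0$ and $-2$, and the
entries of its idempotents $F_\theta$ lie in $\frac1{12}\ints$. We have
$F_6=\frac1{12}J$, while the entries of $F_4$ are $\frac1{12}$ within a copy of
$K_6$ and $-\frac1{12}$ between the two copies.

Form $X$ by attaching six pendant vertices to each vertex of $Y$. The
idempotent for the eigenvalue $0$ of $X$ is $I\otimes(I-\frac16J)$, supported
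on the pendant vertices. On its orthogonal complement, $A$ is a direct sum of
copies of the matrices
\[
    \pmat{\theta&\sqrt6\\ \sqrt6&0},\qquad\theta\in\{6,4,0,-2\}.
\]
Their eight eigenvalues are distinct and nonzero, and their idempotents have
off-diagonal entries $\pm\sqrt{6/(\theta^2+24)}$. Put
\[
    R=\sum_\theta\frac2{\theta^2+24}F_\theta^{\circ2}.
\]
Apart from the contribution of the eigenvalue $0$, each entry of $\hmx$ is then
an entry of $R$, of $\hm_Y-6R$, or of $\frac1{36}(\hm_Y-6R)$. The terms of $R$
with $\theta=0$ and $\theta=-2$ are $5$-integral, and the other two add up to
\[
    \frac1{144}\Bigl(\frac1{30}+\frac1{20}\Bigr)J=\frac1{1728}J.
\]
So $5$ does not divide $\delta(X)$. On the other hand, suppose $u\in V(Y)$ and
let $v$ and $v'$ be pendant vertices attached to different copies of $K_6$.
Then $\sum_r(E_r)_{u,v}(E_r)_{u,v'}$ is
$\frac1{144}(\frac1{30}-\frac1{20})$ plus a $5$-integral number. So $5$ divides
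$\mu(X)$.

\section{Distance-Regular Graphs}\label{sec:drg}

Godsil's formulas \cite{God} show that $\hmx$ is positive definite for odd
cycles and singular for even cycles. Coutinho and Guo
\cite[Open Problem~4.1]{CG} asked for a proof that it has full rank whenever
$X$ is a primitive distance-regular graph. We find its kernel for all
distance-regular graphs.

We recall some standard facts from \cite[Section~4.1]{BCN}. Let $X$ be
distance-regular with diameter $d\ge1$, distance matrices $A_0,\ldots,A_d$,
valencies $k_0,\ldots,k_d$ and intersection numbers $a_i$, $b_i$, $c_i$. The
$b_i$ are nonincreasing and the $c_i$ are nondecreasing. The span of the
distance matrices is the algebra of real polynomials in $A$, and it is closed
under $\circ$. If $E$ is a spectral idempotent, the vectors $Ee_u$ have the same
positive length, and the cosine $w_i$ of the angle between $Ee_u$ and $Ee_v$
depends only on the distance $i$ between $u$ and $v$. Moreover
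$A_iE=k_iw_iE$.

\begin{theorem}\label{thm:drg}
If $X$ is distance-regular with diameter $d\ge1$, then
\[
    \ker(\hmx)=\ker(A_d+k_dI).
\]
\end{theorem}

\begin{proof}
Both matrices are polynomials in $A$. So it suffices to show, for each spectral
idempotent $E$, that $\hmx E=0$ if and only if $w_d=-1$. Fix a geodesic
$u=u_0,u_1,\ldots,u_d$. Let $y=Ee_u/E_{u,u}$, whose entry on a vertex at
distance $i$ from $u$ is $w_i$, and let $\Delta$ be the diagonal matrix with
diagonal $y$. Each $E_r^{\circ2}$ is a positive semidefinite polynomial in $A$,
so $E_r^{\circ2}y=\eta_ry$ with $\eta_r\ge0$. Note that $\hmx E=0$ if and only
if all the $\eta_r$ are zero.

Let $\Pi$ be the projection onto the smallest $A$-invariant subspace that
contains $e_u$. The vectors $A_ie_u$ form an orthogonal basis for this
subspace, and so do the vectors $E_re_u$. Computing $\tr(\Pi\Delta)$ in each
basis, we get
\[
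    \sum_{i=0}^dw_i=\sum_r\frac{e_u^TE_r\Delta E_re_u}{(E_r)_{u,u}}
                   =\sum_r\frac{\eta_r}{(E_r)_{u,u}}.
\]
(This is also a consequence of the identity of Koppinen \cite{Kop} that Godsil
applied to pseudocyclic schemes.) Therefore $\hmx E=0$ if and only if
$\sum_iw_i=0$.

If $w_d=-1$, then $Ee_{u_d}=-Ee_u$. Taking inner products with $Ee_{u_i}$ gives
$w_{d-i}=-w_i$, and so $\sum_iw_i=0$.

Conversely, suppose $\hmx E=0$. We use the connection with the commutant from
\cite{CGGZ}. Since
\[
    0=y^T\hmx y=\sum_r\tr\bigl((E_r\Delta E_r)^2\bigr),
\]
we have $E_r\Delta E_r=0$ for all $r$. Hence $\tr(\Pi'\Delta)=0$ for every
matrix $\Pi'$ that commutes with $A$. Take $\Pi'$ to be the projection onto the
smallest $A$-invariant subspace that contains $e_u-e_{u_1}$. This subspace is
spanned by the vectors
\[
    z_i=(A_0+\cdots+A_i)(e_u-e_{u_1}),\qquad 0\le i<d.
\]
The entry of $z_i$ is $1$ on the vertices at distance $i$ from $u$ and $i+1$
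from $u_1$. It is $-1$ on the vertices at distance $i+1$ from $u$ and $i$ from
$u_1$, which include $u_{i+1}$, and it is $0$ elsewhere. So the $z_i$ are
nonzero and have disjoint supports. Each is orthogonal to $\one$, and thus has
equally many entries of each sign. Consequently
\[
    0=\tr(\Pi'\Delta)=\sum_{i=0}^{d-1}\frac{w_i+w_{i+1}}2
     =\sum_{i=0}^dw_i-\frac{1+w_d}2.
\]
As $\sum_iw_i=0$, we conclude that $w_d=-1$.
\end{proof}

A distance-regular graph is \textsl{primitive} if the graphs with adjacency
matrices $A_1,\ldots,A_d$ are all connected.

\begin{corollary}
Let $X$ be distance-regular with $n$ vertices and diameter $d\ge1$. The rank of
$\hmx$ is $n/2$ if $k_d=1$. It is $n-1$ if $k_d>1$, $X$ is bipartite and $d$ is
odd. In all other cases it is $n$. In particular, if $X$ is primitive and
$n\ge3$, then $\hmx$ is positive definite.
\end{corollary}

\begin{proof}
If $k_d=1$, then $A_d$ represents an involution without fixed points, and
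$A_d+I$ has rank $n/2$. So assume $k_d>1$. If $X$ is bipartite and $d$ is odd,
then the simple eigenvalue $-k_1$ has $w_d=-1$. We must show that $w_d=-1$
occurs in no other way. The argument is a standard one.

Suppose $w_d=-1$, and fix a vertex $u$. All vertices $v$ at distance $d$ from
$u$ have the same image $Ee_v$. So there is a least positive $j$ with $w_j=1$,
and $j<d$. If $j=1$ then all images are equal, which is impossible. If $j=2$,
the images alternate along a geodesic, so $d$ is odd and $w_1=-1$. Then the
eigenvalue is $-k_1$ and $X$ is bipartite.

Suppose $j\ge3$. Any two vertices at distance $j$ from $u$ have the same image,
and so are at distance at least three. Hence $a_j=0$ and $b_{j-1}=c_{j+1}=1$,
which gives $k_1=a_j+b_j+c_j\le2$. Thus $X$ is a cycle, of odd length because
$k_d>1$. But then the two vertices at distance $d$ from $u$ are adjacent, and
$j=1$, a contradiction.

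For the last claim, suppose $n\ge3$. If $k_d=1$ then $A_d$ gives a disconnected
graph, and if $X$ is bipartite then $A_2$ does.
\end{proof}

\section{Questions}

We end with some problems that we have not been able to settle.

\begin{enumerate}
\item
Is $\delta(X)=\mu(X)$ for almost all graphs?
\item
If the zeros of $f$ are real, can the graph in Theorem~\ref{thm:opt} be chosen
so that $f$ divides $\psi$ in $\ints[x]$?
\item
How fast does the largest value of $\delta(X)$ over the graphs on $n$ vertices
grow with $n$?
\item
Godsil also asked for the graphs whose average mixing matrix lies in the span
of $I$ and $J$, and our results leave this open. Must a connected graph with
this property be regular?
\end{enumerate}

\end{document}
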